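# Epipelagic Hecke eigenvalues are θ-connections, for all stable gradings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that the Kloosterman connection of Heinloth–Ngô–Yun for a split group is the Frenkel–Gross connection. Chen and Yi extended this to Yun's epipelagic Hecke eigenvalues, for inner gradings whose Kac coordinate $s_0$ is positive on both the group and its dual. We remove these restrictions. For every stable grading, inner or outer, the eigenvalue is a cohomologically rigid θ-connection. Every vector in the corresponding stable orbit gives the eigenvalue if and only if $s_0>0$ on the dual side. In particular, the Kloosterman connection of a quasi-split group is the twisted Frenkel–Gross connection.

## 1. Introduction

### 1.1. The two connections

We work over $\mathbb C$. Let $G$ be simple and simply connected, with root system $\Phi$, Weyl group $W$ and adjoint dual group $\check G$. Let $\sigma$ be a pinned automorphism of order $e\in\{1,2,3\}$, and put $t=z^e$. For $\mathfrak a=\mathfrak g$ or $\check{\mathfrak g}$, let $\mathfrak a^{[j]}$ be the $\exp(2\pi ij/e)$-eigenspace of $\sigma$, and set
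$$L\mathfrak a=\bigoplus_{j\in\mathbb Z}\mathfrak a^{[j]}z^j .$$

Fix a *regular elliptic number* $m$. This is the order of an element of $W\sigma$ that permutes $\Phi$ freely and fixes no nonzero vector of the Cartan subalgebra. Put
$$n=|\Phi|/m,\qquad \zeta=\exp(2\pi i/m),\qquad D=t\,\partial_t .$$

A $\sigma$-fixed cocharacter $\lambda$ of the adjoint torus grades $L\mathfrak a$ by the eigenvalues of $\operatorname{ad}\lambda+mD$. Evaluation at $z=1$ identifies $(L\mathfrak a)_k$ with the $\zeta^k$-eigenspace of $\theta=\operatorname{Ad}\lambda(\zeta)\circ\sigma$.

Call $\lambda$ *admissible* if $\lambda/m$ is conjugate to $-\rho^\vee/m$ under the extended affine Weyl group. These $\theta$ give all stable gradings [RLYG, Cor. 14]. Exactly one admissible $\lambda/m$ lies in the closed fundamental alcove ([RLYG, §7], [Y, §2]). Its Kac coordinates are $s_i=m\alpha_i(\lambda/m)\in\{0,1\}$. We use this *standard* $\lambda$ unless we say otherwise.

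We need two facts about admissible gradings ([RLYG], [P, Thm. 3.5]).

* **(S1)** An element $X\in(L\mathfrak a)_1$ is stable if and only if $X(1)$ is regular semisimple. Then $\theta$ fixes no nonzero vector of the centralizer $\mathfrak t_X$ of $X(1)$, and permutes its roots freely. Hence $L\mathfrak a=\mathfrak h\oplus\mathfrak m$, where $\mathfrak h=\ker\operatorname{ad}X$ and $\mathfrak m=\operatorname{im}\operatorname{ad}X$, with $\mathfrak h_0=0$ and $\dim\mathfrak m_k=n$ for all $k$.
* **(S2)** Stable vectors on which all invariant polynomials of $\mathfrak a$ agree are conjugate under the connected group with Lie algebra $(L\mathfrak a)_0$.

**The Galois side.** A *twisted connection* on $\mathbb G_m$ is an operator $d+A\,dt/t$ with $A\in L\check{\mathfrak g}$, up to the gauge group $\check G[z^{\pm1}]^\sigma$. For stable $X\in(L\check{\mathfrak g})_1$, the *θ-connection* of Yun and Chen [C] is
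$$\nabla^X=d+X\,\frac{dt}{t}.$$
Here $X$ is polynomial in $z$, and the residue $X(0)\in\check{\mathfrak g}^\sigma$ is nilpotent. When $m$ is the twisted Coxeter number, $\nabla^X$ is the Frenkel–Gross connection, in its twisted form if $\sigma\ne1$ [FG, §5].

**The automorphic side.** The pair $(G,\sigma)$ defines a quasi-split group over $\mathbb G_m$. Let $P_0$ and $P_\infty$ be the parahoric subgroups at $0$ and $\infty$ whose Lie algebras are the completions of $(L\mathfrak g)_{\ge0}$ and $(L\mathfrak g)_{\le0}$. Their common Levi factor is $L_P\cong G^\theta$, and $V_P=P_\infty(1)/P_\infty(2)=(L\mathfrak g)_{-1}$.

Let $\mathrm{Bun}$ be the stack of bundles on $\mathbb P^1$ with level structures $P_0$ and $P_\infty(2)$. It contains $V_P$ as an open substack. Let $\phi\in V_P^*$ be stable. Yun [Y, §3], extending [HNY], showed that $(V_P,e^\phi)$-equivariant objects have zero fibres outside $V_P$. He also showed that the clean extension $\mathcal A_\phi$ of $e^\phi$ is a Hecke eigensheaf. As in [Z, CY], we use the D-module version. Its eigenvalue is a twisted connection $\mathcal E_\phi$.

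We say that $X$ *matches* $\phi$ if $X(1)$ and $\phi(1)$ have the same image in $\check{\mathfrak g}/\!/\check G=\mathfrak g^*/\!/G$. By (S2), the matching vectors form a single orbit. (Other sign conventions for $e^\phi$ or the Hecke functors replace $\phi$ by $-\phi$.) Yun conjectured that $\mathcal E_\phi\cong\nabla^X$ for matching $X$ [C, Conj. 1.1].

### 1.2. Previous results

* Zhu [Z] proved the conjecture when $\sigma=1$ and $m$ is the Coxeter number.
* Chen and Yi [CY] proved it when $\sigma=1$ and $s_0>0$ for both $\mathfrak g$ and $\check{\mathfrak g}$. This is the best result I know, and Xu and Yi [XY] work under the same hypotheses.
* Chen and Yi also found examples with $s_0=0$ in which some $\nabla^X$ has the wrong monodromy at $0$, and proposed a correction. They list as open the case $s_0=0$, the remaining gradings for $\mathfrak g=\mathfrak{so}_{2r+1}$, and all cases with $\sigma\ne1$.
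* Chen [C] proved that $\nabla^X$ is cohomologically rigid when $s_0>0$. For $\sigma=1$, Yun [Y] computed the monodromy of $\mathcal E_\phi$ at $0$, and Hohl and Jakob [HJ] proved physical rigidity for connections with the expected local data.

### 1.3. New results

For $N\in\check{\mathfrak g}^\sigma$, let $\delta(N)$ be the dimension of its centralizer in $\check{\mathfrak g}^\sigma$. By Lemma 1 below, $\delta(X(0))\le n$ for every stable $X$. Call $X$ *minimal* if equality holds, so that its residue has the smallest possible orbit.

**Theorem A.** Let $(G,\sigma,m)$ be arbitrary and let $\phi$ be stable. Let $s_0$ be the Kac coordinate of the grading of $\check{\mathfrak g}$.

1. There is a minimal $X$ matching $\phi$ such that $\mathcal E_\phi\cong\nabla^X$. Moreover $\mathcal E_\phi$ has slope $1/m$ at $\infty$ and is cohomologically rigid: $H^*(\mathbb P^1,j_{!*}\operatorname{ad}\mathcal E_\phi)=0$.
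2. If $s_0>0$, then $\mathcal E_\phi\cong\nabla^X$ for every matching $X$, and $\mathcal E_\phi$ is determined by its formal types at $0$ and $\infty$.
3. If $s_0=0$, then $\mathcal E_\phi\not\cong\nabla^X$ for a general matching $X$.
4. If $\sigma=1$ and $X$ matches $\phi$, then $\mathcal E_\phi\cong\nabla^X$ if and only if $X$ is minimal.

Part (2) contains the theorems of Zhu and Chen–Yi, and covers the Kloosterman connections of quasi-split groups. Part (4) identifies the eigenvalue for all split groups, including $E_8$ with $m=2,3,4,5,8$. When $\sigma\neq1$ and $s_0=0$, I prove that some minimal $X$ works, but not that every minimal $X$ does.

The proof uses a normal form theorem of independent interest.

**Theorem B.** Let $\nabla$ be a twisted connection. Suppose that:

* formally at $\infty$, it is equivalent to $d+(X+\text{terms of degree}\le0)\,dt/t$ with $X$ stable;
* formally at $0$, it is equivalent to $d+N\,dt/t$ with $N\in\check{\mathfrak g}^\sigma$ nilpotent.

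Then $\delta(N)\le n$. If equality holds, then $\nabla\cong\nabla^{X'}$ for a minimal $X'$ conjugate to $X$.

We prove Theorem B in §2. In §§3–5 we show that $\mathcal E_\phi$ is an oper satisfying its hypotheses with $\delta(N)\ge n$. This inequality comes from a Poisson argument. No Feigin–Frenkel theorem for twisted affine algebras is needed.

**Sources of ideas.** The use of opers follows [Z, CY]. Computing the oper on coinvariants is the method of Gaudin models [FFT, FS]. Degenerating a connection to its leading term is used in [JY]. Lemma 2 was suggested by the Kac–Peterson construction of the basic representation [KP].

## 2. Proof of Theorem B

Write $L=L\check{\mathfrak g}$, $\mathfrak q=L\cap\check{\mathfrak g}[z]$ and $\mathfrak q^+=L\cap z\check{\mathfrak g}[z]$. Normalize the invariant form so that long roots have squared length $2$. The constant term of $(A,B)$ is a graded pairing on $L$, for which $\mathfrak q^\perp=\mathfrak q^+$ and $\mathfrak h^\perp=\mathfrak m$.

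In Lemmas 1 and 2, $\lambda$ is any admissible cocharacter and $X\in L_1$ is stable.

**Lemma 1.** Suppose $X\in\mathfrak q$. Then $\delta(X(0))\le n$, with equality if and only if
$$\text{(a) }\ \mathfrak h_{\ge1}\subset\mathfrak q\qquad\text{and}\qquad\text{(b) }\ \mathfrak q^+\cap\mathfrak m\subset[X,\mathfrak q].$$
If (a) holds, then $\operatorname{pr}_{\mathfrak h}\mathfrak q^+=\mathfrak h_{\ge1}$.

*Proof.* Let $U$ be $L$, $\mathfrak h$ or $\mathfrak m$. For a graded subspace $U'\subset U$ commensurable with $U_{\ge1}$, put
$$\operatorname{ind}U'=\sum_k\big(\dim U'_k-\dim(U_{\ge1})_k\big).$$

Let $\mathfrak k=\mathfrak q\cap\mathfrak h$. A nonzero element of $\mathfrak h_k$ is semisimple. So some invariant polynomial of degree $d>0$ takes a value $ct^{kd/m}\ne0$ on it. Hence $\mathfrak k\subset\mathfrak h_{\ge1}$, and $\operatorname{ind}\mathfrak k\le0$ with equality exactly when (a) holds.

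The space $\operatorname{pr}_{\mathfrak h}\mathfrak q^+$ is the annihilator of $\mathfrak k$ in $\mathfrak h$. Since $\mathfrak h_0=0$, this proves the last assertion, and also gives
$$\operatorname{ind}\mathfrak q^+=\operatorname{ind}(\mathfrak q^+\cap\mathfrak m)-\operatorname{ind}\mathfrak k .$$

Let $Y=\{v\in\mathfrak q:[X,v]\in\mathfrak q^+\}$. Then $Y/\mathfrak q^+$ is the centralizer of $X(0)$, and $Y\cap\mathfrak h=\mathfrak k$. The map $\operatorname{ad}X$ is a bijection of $\mathfrak m$ of degree one, so it lowers indices by $n$. Therefore
$$\operatorname{ind}Y=\operatorname{ind}\mathfrak k+\operatorname{ind}[X,Y]+n .$$
Subtracting, and using $[X,Y]=[X,\mathfrak q]\cap\mathfrak q^+$, we get
$$\delta(X(0))=n+2\operatorname{ind}\mathfrak k-\dim\frac{\mathfrak q^+\cap\mathfrak m}{[X,\mathfrak q]\cap\mathfrak q^+}.\qquad\blacksquare$$

**Lemma 2.** If $\mathfrak h_{\ge1}\subset\mathfrak q$, then $L_{\ge1}\subset\mathfrak q$.

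*Proof.* For $x\in\check{\mathfrak g}$, let $x_k\in L_k$ be the element whose value at $z=1$ is the $\zeta^k$-component of $x$. Let $x_k^{(a)}$ be its coefficient of $t^a$.

*Case 1: type $A_{2r}$ with $\sigma\ne1$.* Here $\check{\mathfrak g}=\mathfrak{sl}(U)$ and $\sigma x=-x^*$, where $*$ is the adjoint for a symmetric form. The cocharacter $\lambda$ lies in $SO(U)$. Let $a$ be its highest weight on $U$. The hypothesis extends to $\mathfrak{gl}(U)$, since scalars contribute only multiples of $t^{k/m}$ in degree $k$.

Let $\pi_i=u_i\otimes w_i$ be the rank one projectors onto the eigenlines of $X(1)$. Then $\theta\pi_i=-\pi_{\tau(i)}$ for a permutation $\tau$. All cycles of $\tau$ are odd, because an even cycle would give a $\theta$-fixed alternating sum.

Let $\deg u$ be the highest $\lambda$-weight occurring in $u$. We have $\deg u_{\tau(i)}=\deg w_i$ and $\deg w_{\tau(i)}=\deg u_i$. Going round an odd cycle gives $\deg u_i=\deg w_i$.

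Choose $i$ with $\deg u_i=a$. The weight $2a$ component of $\pi_i$ has rank one, so it is not skew. Thus $(\pi_i)_{2a-m/2}$ has a nonzero coefficient of $t^{-1/2}$. The hypothesis forces $2a\le m/2$. So every term $xt^b$ with $b<0$ has degree at most $0$, as required.

*Case 2: all other types.* We first show that
$$[x^{[0]},x]=0\quad\text{for all }x\text{ in the minimal nilpotent orbit }\mathcal O, \tag{2.1}$$
where $x^{[0]}$ is the $\sigma$-invariant part of $x$ (compare [BK]). We may assume $\sigma\ne1$.

Suppose the kernel of $x\mapsto x^{[0]}$ meets $\mathcal O$. By Borel's fixed point theorem, it then contains a $\check{\mathfrak g}^\sigma$-highest vector lying in $\mathcal O$. Such a vector has the form $\sum c_j\sigma^jE_\beta$ with $\sum c_j=0$, where the roots $\sigma^j\beta$ are mutually orthogonal. At least two $c_j$ are nonzero, so it is not in $\mathcal O$, a contradiction. Hence the projection is finite on the cone $\overline{\mathcal O}$. So the connected centralizer of $x^{[0]}$ in $\check G^\sigma$ fixes $x$, which proves (2.1).

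Suppose now that the lemma fails, and let $p\ge1$ be the largest integer with $L_p\not\subset\mathfrak q$. Then $L_k\subset t^{-1}\mathfrak q$ for $k>p-m$.

Let $E$ and $H$ be a root vector and the coroot for a *long* root of $\mathfrak t_X$. For every $x\in\check{\mathfrak g}$,
$$[x,E]+[[H,x],E]=(x,H)E+(x,E)H. \tag{2.2}$$
Indeed, on the $j$-eigenspace of $\operatorname{ad}H$ the left side is $(1+j)[x,E]$. This is $(x,H)E$ for $j=0$, is $(x,E)H$ for $j=-2$, and vanishes otherwise.

Take $x=\lambda$. Since $\theta\lambda=\lambda$ and $\mathfrak t_X^\theta=0$, we have $(\lambda,H)=0$ and $H_0=0$. Put $H'=\sum_{k=1}^{m-1}kH_k(1)\in\mathfrak t_X$. The symmetry $k\leftrightarrow m-k$ gives $(H,H')=\frac m2(H,H)=m$, so $[H',E]=mE$. On $L_k$ we have $\operatorname{ad}\lambda=k-mD$. The degree $p$ component of (2.2) therefore reads
$$(p-m-mD)E_p+m\sum_{k=1}^{m-1}[DH_k,E_{p-k}]=(\lambda,E)H_p\in\mathfrak q. \tag{2.3}$$

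Fix $b\in\frac1e\mathbb Z$ with $-1\le b<0$, and put
$$B_a=\sum_{k=1}^{m-1}\big[H_k^{(a)},E_{p-k}^{(b-a)}\big].$$
Since $H_k\in\mathfrak q$ and $E_{p-k}\in t^{-1}\mathfrak q$, this vanishes unless $0\le a\le b+1$. From $[H,E]=2E$ we get $\sum_aB_a=2E_p^{(b)}$.

Differentiating (2.1) at $E$ in the tangent direction $H$ gives $[H^{[0]},E]=[H,E^{[0]}]$. In degree $p$, the coefficient of $t^b$ in this identity says that $B_0=B_{b+1}$. As $e\le3$, the only other possible index is the midpoint $(b+1)/2$. Hence $\sum_aaB_a=(b+1)E_p^{(b)}$. The coefficient of $t^b$ in (2.3) is now
$$\big(p-m(b+1)\big)E_p^{(b)}+m(b+1)E_p^{(b)}=pE_p^{(b)}=0 .$$
So $E_p\in\mathfrak q$ for every long root vector $E$ of $\mathfrak t_X$. If $\check{\mathfrak g}$ is simply laced, these elements and $\mathfrak h_p$ span $L_p$, a contradiction.

Otherwise $\sigma=1$, and $p+m$ is the highest weight of $\lambda$ on $\check{\mathfrak g}$. We have shown that every such $E$ is orthogonal to the lowest weight space of $\lambda$. That space contains some $v\in\mathcal O$. The closure of the orbit of $[v]\in\mathbb P(\mathcal O)$ under the torus $\exp\mathfrak t_X$ contains a fixed point, and the fixed points are the long root lines. So $v$ has a nonzero component along a long root of $\mathfrak t_X$. This is again a contradiction. $\blacksquare$

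**Proof of Theorem B.** We use the Birkhoff decomposition [HNY, Prop. 1.1]. At either point, every twisted formal loop is a product $g_+wg_-$. Here $g_+$ lies in the Iwahori subgroup, $w$ is a monomial representative of an element of the extended affine Weyl group, and $g_-$ is a polynomial loop in the opposite Iwahori subgroup at the other point.

Applying this to the gauge transformation at $\infty$, we may write $\nabla=d+A\,dt/t$ with $A\in L_{\le1}$ and with leading term conjugate to $X$. Next write the gauge transformation at $0$ as $g_+wg_-$, and apply $wg_-$. The factor $g_-$ preserves the condition at $\infty$, and $w$ replaces $\lambda$ by another admissible cocharacter. For this new $\lambda$ we obtain
$$A=X'+\sum_{j\le0}A_j\in\mathfrak q ,$$
where $X'$ is stable with the same invariants as $X$, and $A(0)$ is conjugate to $N$.

For $c\ne0$, the element
$$c\operatorname{Ad}\lambda(c)^{-1}A(0)=X'(0)+\sum_{j\le 0}c^{1-j}A_j(0) \tag{2.4}$$
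lies in the orbit of $N$. Letting $c\to0$ and using Lemma 1 gives $\delta(N)\le\delta(X'(0))\le n$.

Suppose $\delta(N)=n$. Then (a) and (b) hold for $X'$, and the curve (2.4) stays in the orbit at $c=0$.

Let $j\le0$ be the largest index with $A_j\ne0$. By (2.4), $A_j(0)$ is tangent to the orbit at $X'(0)$. So $A_j\in[X',\mathfrak q_{j-1}]+\mathfrak q_j^+$. The last assertion of Lemma 1 gives $\mathfrak q^+_j\subset\mathfrak m$. By (b), $A_j=[X',v]$ for some $v\in\mathfrak q_{j-1}$.

The element $v$ has only negative $\lambda$-weights, so $\exp v\in\check G[z]^\sigma$. This gauge transformation removes $A_j$ and otherwise changes only lower terms. The degrees in $\mathfrak q$ are bounded below, so after finitely many steps $A=X'$.

Finally, conjugate by the finite Weyl group to make $\lambda$ dominant. The root vector for $-\alpha_0$ is not in $\mathfrak q$, so by Lemma 2 it has degree at most $0$. Thus $\lambda/m$ lies in the closed fundamental alcove, and $\lambda$ is standard. $\blacksquare$

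## 3. A module at the critical level

### 3.1. The centre

Fix the $\sigma$-invariant principal $\mathfrak{sl}_2$-triple $(p_1,2\rho^\vee,f)$ of $\check{\mathfrak g}$. Let $p_i$ be a $\sigma$-eigenbasis of the centralizer of $p_1$, with $[\rho^\vee,p_i]=(d_i-1)p_i$.

Let $\mathrm{Vac}$ be the vacuum module of the untwisted affine algebra of $\mathfrak g$ at level $-h^\vee$, and let $\mathfrak z$ be its centre. The Feigin–Frenkel theorem identifies $\mathfrak z$ with the differential polynomials in the coefficients of an oper $d+(f+\sum v_ip_i)\,dt$. Let $S_i\in\mathfrak z$ correspond to $v_i$. We use the following properties [F, Ch. 8].

* **(FF1)** $S_i$ has conformal degree and PBW degree $d_i$. Its symbol is the invariant $P_i$ on $\mathfrak g^*/\!/G=\check{\mathfrak g}/\!/\check G$ with $P_i(f+\sum c_jp_j)=c_i$.
* **(FF2)** The Wakimoto homomorphism restricts on $\mathfrak z$ to the Miura transformation.
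* **(FF3)** The Poisson bracket on $\mathfrak z$ obtained by deforming the level is a nonzero multiple of the Drinfeld–Sokolov bracket.

The Wakimoto homomorphism is $\sigma$-equivariant [Sz, Thm. 2]. By (FF2), so is the Feigin–Frenkel isomorphism.

Let $\hat{\mathfrak g}=L\mathfrak g\oplus\mathbb CK$, with
$$[xt^a,yt^b]=[x,y]t^{a+b}+a\,\delta_{a+b,0}(x,y)K .$$
Then $K$ is the canonical central element. Smooth $\hat{\mathfrak g}$-modules are $\sigma$-twisted modules over the vacuum vertex algebra of the same level [Li].

### 3.2. Choice of the module

Let $\hat L_P$ be the central extension of $L_P$ in the Kac–Moody group. It need not have a character of level $-h^\vee$, so we need a substitute.

For stable $Y\in(L\mathfrak g)_1$, let $T_Y\subset G$ be the centralizer of $Y(1)$, and let $S=T_Y^\theta$. This is a finite subgroup of $L_P$.

**Lemma 3.** There is an irreducible representation $V$ of $\hat L_P$ of level $-h^\vee$ such that $\operatorname{End}(V)^S$ is commutative for all stable $Y$.

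*Proof.* Let $c$ be the gcd of the dual labels $a_i^\vee$ of the nodes with $s_i=1$. Twisting by characters changes the level by any multiple of $c$. If $c\mid h^\vee$, take $V$ one-dimensional.

By the tables in [K, Ch. 4], every dual label divides $h^\vee$, except for the label $2$ in $B_r^{(1)},A_{2r}^{(2)},F_4^{(1)}$ and the label $4$ in $E_7^{(1)},E_8^{(1)}$. So we may assume that all nodes with $s_i=1$ carry such a label.

In the exceptional types, the possible pairs $(m,\dim L_P)$ are:

* $F_4$: $(2,24)$, $(4,18)$, $(6,10)$;
* $E_7$: $(4,33)$;
* $E_8$: $(4,60)$, $(4,66)$, $(8,34)$.

The condition $\dim L_P=|\Phi|/m$ leaves only the first entries for $F_4$ and $E_8$. There $\theta$ acts on $X^*(T_Y)$ by an element $w$ with $w=-1$ or $w^2=-1$, respectively. Comparing lengths shows that no root lies in $(1-w)X^*(T_Y)$. So no root is trivial on $S$, and $(\operatorname{Lie}L_P)^S=0$.

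For $F_4$, the group $L_P$ has type $A_1C_3$. Take the two-dimensional representation of $A_1$, which has odd level. Then $\operatorname{End}(V)^S=\mathbb C$.

For $E_8$, the group $L_P$ has type $A_3D_5$. Take the six-dimensional orthogonal representation of $A_3$, whose level is $2\equiv-30\pmod 4$. The algebra $\operatorname{End}(V)^S$ is stable under transposition and has no nonzero skew elements. Hence it is commutative.

In types $B_r^{(1)}$ and $A_{2r}^{(2)}$, the node of the short root $\varepsilon_r$ has $s_r=0$. So $L_P$ has a factor of type $\mathfrak{so}(U_0)$, where $U_0$ is the zero weight space of $\lambda$ in $\mathbb C^{2r+1}$. Take its spin representation, which has odd level. Then $\operatorname{End}V\cong\Lambda^{\rm even}U_0$.

The weights of $\lambda$ on $\mathbb C^{2r+1}$ have absolute value at most $m/2e$. So $U_0$ is the fixed space of $\gamma=\lambda(\zeta)^e$. This element permutes the weight lines of $T_Y$. Thus $U_0$ has a basis with at most one vector from each cycle of $\gamma$.

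For each cycle of nonzero weights, consider the sign change on its lines. In type $B$, ellipticity implies that each cycle is stable under negation. These sign changes are therefore $\theta$-fixed elements of $SO_{2r+1}$, and a subgroup of index at most $2$ in the group they generate lifts to $S$. In type $A$, the cycles are the odd cycles of $\tau$ from Lemma 2, and each sign change lies in $\pm S$.

The group of all these sign changes acts on the monomial basis of $\Lambda^{\rm even}U_0$ by distinct characters. Hence $\dim\operatorname{End}(V)^S\le2$, and this algebra is commutative. $\blacksquare$

Fix such a $V$, and let
$$M=\operatorname{Ind}_{(L\mathfrak g)_{\ge0}\oplus\mathbb CK}^{\hat{\mathfrak g}}V .$$
Put $\mathcal K=\{(i,k):p_it^{k/m}\in L\check{\mathfrak g}\}$. The twisted vertex operators of the $S_i$ have the form
$$Y_M(S_i,t)=\sum_{k:\,(i,k)\in\mathcal K}S_{i,k}\,t^{k/m-d_i}.$$
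Each $S_{i,k}$ is an endomorphism of $M$ that lowers degrees by $k$. So $S_{i,k}=0$ for $k<0$, and $S_{i,0}$ is a scalar $c_{i,0}$.

### 3.3. The annihilator

Let $R=\mathbb C[v_{i,k}:k>0]$ and $R_0=\mathbb C[v_{i,k}:k\ge d_i]$, with indices in $\mathcal K$ and $\deg v_{i,k}=k$. Let $R$ act on $M$ by $v_{i,k}\mapsto S_{i,k}$, and let $I$ be the annihilator.

**Lemma 4.** The ring $R/I$ is reduced and torsion-free over $R_0$. Each $v_{i,k}$ satisfies in $R/I$ a nonzero polynomial equation over $R_0$.

*Proof.* Filter $\operatorname{End}_{\hat{\mathfrak g}}M$ by PBW degree. Its associated graded algebra embeds in the algebra $\mathcal F$ of $P_0$-equivariant polynomial maps
$$\mathfrak p^\perp=\prod_{k\ge1}(L\mathfrak g)_k\longrightarrow\operatorname{End}V .$$
By (FF1), the degree $d_i$ symbol of $S_{i,k}$ is the coefficient of $t^{k/m}$ in $P_i(\xi)$, for $\xi\in\mathfrak p^\perp$.

Suppose $\xi$ has stable leading term $Y$. By successive approximation, $\xi$ is $P_0(1)$-conjugate to an element of $\prod_k\mathfrak h_k$ with the same leading term. That element is fixed by $S$. So every $F\in\mathcal F$ has $F(\xi)\in\operatorname{End}(V)^S$, which is a commutative semisimple algebra. Such $\xi$ are dense, so $\mathcal F$ has no nonzero nilpotents. Hence $R/I$ is reduced.

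Conjugate the grading of $L\mathfrak g$ to $\lambda=-\rho^\vee$. The Kostant section of $\mathfrak g$ then gives an affine subspace $\Sigma\subset\mathfrak p^\perp$, stable under loop rotation. The symbols of the $S_{i,k}$ with $k\ge d_i$ are coordinates on $\Sigma$. In particular they are algebraically independent scalar functions, which proves torsion-freeness.

Two elements of $\mathfrak p^\perp$ with stable leading terms and equal invariants are $P_0$-conjugate. Indeed, by (S2) we may assume that their leading terms agree. We then conjugate both into $\prod\mathfrak h_k$, where they coincide because $\mathfrak t_Y\to\mathfrak t_Y/W$ is étale at $Y(1)$.

So restriction to $\Sigma$ embeds $\mathcal F$ into $R_0\otimes\operatorname{End}V$. The embedding is graded if $\operatorname{End}V$ is graded by $\lambda$. Hence the Hilbert series of $R/I$ is bounded coefficientwise by $H(q)Q(q)$. Here $H$ is the Hilbert series of $R_0$, which converges for $0<q<1$, and $Q$ is a Laurent polynomial.

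If $1,v_{i,k},\dots,v_{i,k}^{\,a}$ are linearly independent over $R_0$, then $\sum_{j=0}^aq^{jk}\le Q(q)$ for $0<q<1$. Letting $q\to1$ bounds $a$. $\blacksquare$

## 4. Monodromy of the opers in the support of $M$

A character $c:v_{i,k}\mapsto c_{i,k}$ of $R/I$ defines the formal twisted oper $d+(f+\sum_{k\ge0}c_{i,k}t^{k/m-d_i}p_i)\,dt$. After the gauge transformation $\rho^\vee(t)$, it becomes
$$\nabla_c=d+\Big(f-\rho^\vee+\sum_{(i,k)\in\mathcal K,\ k\ge0}c_{i,k}\,t^{k/m}p_i\Big)\frac{dt}{t}. \tag{4.1}$$

**Proposition 5.** The connection $\nabla_c$ is formally equivalent to $d+N\,dt/t$, where $N\in\check{\mathfrak g}^\sigma$ is nilpotent and $\delta(N)\ge n$.

*Proof. Step 1: existence of $N$.* The monodromy of a regular twisted connection lies in a coset of $\check G$ in $\check G\rtimes\langle\sigma\rangle$, which we write as $\check G\sigma$. We must show that its semisimple part is conjugate to $\sigma$. For a logarithmic connection this class depends only on the residue. In (4.1) it therefore depends only on the $c_{i,0}$. These in turn depend only on the highest weight $\Lambda$ of $M$, so we may compute them on a Wakimoto module.

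Choose a basis of $\mathfrak n\subset\mathfrak g$ consisting of vectors in the spaces $\mathfrak g^{[j]}$, $0\le j<e$, with $\mathfrak t^\sigma$-weights $\beta$. Each basis vector gives fields $a,a^*$. In the twisted Fock module, the vacuum is killed by $a_b$ for $b\ge0$ and by $a_b^*$ for $b>0$. Thus
$$\langle a(t')a^*(t)\rangle=\frac{(t/t')^{j/e}}{t'-t}=\frac1{t'-t}-\frac{j/e}{t}+O(t'-t).$$

Let the commutative Cartan field act by $\mu/t$, with $\mu\in(\mathfrak t^\sigma)^*=\check{\mathfrak t}^\sigma$. The current of $h\in\mathfrak t^\sigma$ is $\mu(h)/t-\sum\beta(h){:}a^*a{:}$. So the vacuum is a highest weight vector of weight
$$\mu+\sum(j/e)\beta=\mu+\rho-\rho_\sigma .$$
Here $\rho$ and $\rho_\sigma$ are the Weyl vectors of $\mathfrak g$ and $\mathfrak g^\sigma$. We used that $\mathfrak n^{[j]}$ and $\mathfrak n^{[e-j]}$ have the same weights.

Choose $\mu$ so that this weight is $\Lambda|_{\mathfrak t^\sigma}$. Then $\mu+\rho$ is the restriction of $\Lambda+\rho_{\rm aff}$, an integral weight of level zero. The images of the affine simple coroots generate $X_*(T)^\sigma$. So $\mu$ is integral on $X_*(T)^\sigma$, and hence is the $\sigma$-average of some $\nu\in X^*(T)=X_*(\check T)$.

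By (FF2), the oper with coefficients $c_{i,0}t^{-d_i}$ is equivalent to $d+(tf\pm\mu)\,dt/t$. So the semisimple part in question is $\exp(\mp2\pi i\mu)\sigma$. Since $\mu-\nu\in(1-\sigma)\check{\mathfrak t}$, it is conjugate to $\sigma$.

*Step 2: the annihilator is closed under the Poisson bracket.* For $\alpha=(i,k)$ and $\beta=(j,l)$ in $\mathcal K$, consider the Drinfeld–Sokolov bracket $\{v_\alpha,v_\beta\}$. Set the variables with $k<0$ equal to $0$, and set $v_{i,0}=c_{i,0}$. This gives $\Pi_{\alpha\beta}\in R$, homogeneous of degree $k+l$.

The algebra $\operatorname{Lie}\hat L_P$ is reductive, so it has a character taking $K$ to $1$. Twist $V$ by $\epsilon$ times this character and induce. We get a module $M_\epsilon$ of level $-h^\vee+\epsilon$, free over $\mathbb C[\epsilon]$. Lift each $S_i$ to a $\sigma$-eigenvector at that level, with modes $\tilde S_\alpha$. By (FF3) and the commutator formula for twisted modules,
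$$[\tilde S_\alpha,\tilde S_\beta]\equiv\epsilon\,\Pi_{\alpha\beta}\pmod{\epsilon^2}$$
on $M_\epsilon$, up to a fixed nonzero factor.

Let $a,b$ be polynomials in the $v_\alpha$, $\alpha\in\mathcal K$, that annihilate $M$. Their lifts map $M_\epsilon$ into $\epsilon M_\epsilon$, so they commute modulo $\epsilon^2$. By the Leibniz rule,
$$\sum_{\alpha,\beta}\partial_\alpha a\;\partial_\beta b\;\Pi_{\alpha\beta}\in I. \tag{4.2}$$

*Step 3: a dimension count.* Let $\mathfrak P\subset\ker c$ be a minimal prime over $I$, and let $F=\operatorname{Frac}(R/\mathfrak P)$. Since $R/I$ is reduced, for each $b\in\mathfrak P$ there is $u\notin\mathfrak P$ with $ub\in I$. Torsion-freeness then gives $\mathfrak P\cap R_0=0$.

For $0<k<d_i$, Lemma 4 provides a nonzero $b_{i,k}\in R_0[v_{i,k}]\cap\mathfrak P$. Take it of least degree in $v_{i,k}$, so that $\partial b_{i,k}/\partial v_{i,k}\notin\mathfrak P$. If $ub_{i,k}\in I$ with $u\notin\mathfrak P$, then $d(ub_{i,k})=u\,db_{i,k}$ over $F$.

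For large $r$, let $T_r$ be the $F$-span of the $dv_{i,k}$ with $|k|\le r$, equipped with the skew form $\Pi$. The covectors
$$dv_{i,k}\quad(-r\le k\le0),\qquad db_{i,k}\quad(0<k<d_i)$$
are linearly independent. By (4.2) they span an isotropic subspace. So the radical of $T_r$ has dimension at least
$$2\,\#\{-r\le k<d_i\}-\#\{|k|\le r\}=\#\{|k|<d_i\}=n ,$$
where we count pairs $(i,k)\in\mathcal K$.

The first equality holds because, for each $d$, the eigenvalues of $\sigma$ on the $p_i$ with $d_i=d$ are closed under inversion. The second holds because the elements $t^{k/m}(\operatorname{ad}f)^{d_i-1-k}p_i$ with $|k|<d_i$ form a basis of $(L\check{\mathfrak g})_0$ for $\lambda=-\rho^\vee$.

Rank can only drop under specialization. Hence the matrix $(\Pi_{\alpha\beta}(c))_{|k|,|l|\le r}$ has corank at least $n$.

*Step 4: horizontal sections.* Recall the form of the Drinfeld–Sokolov operator at an oper. A covector is a tuple $(y_i)$ of formal series. It has a unique $\check{\mathfrak g}$-valued lift $y$ such that $(y,p_i)=y_i$ and the covariant derivative of $y$ lies in the span of the $p_i$. The operator sends the covector to this derivative. This construction is $\sigma$-equivariant.

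So the kernel of $\Pi(c)$ on sums $\sum_{k\le k_0}y_{i,k}\,dv_{i,k}$ is the space of formal horizontal sections of $\operatorname{ad}\nabla_c$. This space has dimension $\delta(N)$.

We have $\Pi_{(i,k),(j,l)}=0$ for $k+l<0$. The square blocks with $k+l=0$ are those of the oper with coefficients $c_{i,0}t^{-d_i}$. That oper has a finite-dimensional space of horizontal sections, so these blocks are invertible for $|l|>r$ if $r$ is large.

A vector in the radical of the truncated matrix satisfies all the equations with $l\le r$. We solve those with $l=r+1,r+2,\dots$ in turn by adding terms with $k=-l$. This does not affect the earlier equations. Therefore $\delta(N)\ge n$. $\blacksquare$

## 5. The Hecke eigenvalue is an oper

Regard $\phi$ as a character of $(L\mathfrak g)_{<0}$, vanishing in degrees at most $-2$. Let $M_\phi$ be the space of $\phi$-twisted coinvariants of $M$. Since $M$ is free over $U((L\mathfrak g)_{<0})$, we have $M_\phi\cong V$. The ring $R/I$ acts on $M_\phi$.

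On $V$, the operator $S_{i,k}$ is given by monomials with at most $d_i$ factors and total degree $-k$. The character $\phi$ kills such a monomial unless all its factors have degree $-1$. By (FF1), on $M_\phi$ we therefore have
$$S_{i,k}=0\quad(k>d_i),\qquad S_{i,d_i}=P_i(\phi(1)). \tag{5.1}$$
If $(i,d_i)\notin\mathcal K$, then $P_i(\phi(1))=0$.

**Proposition 6.** We have $\mathcal E_\phi\cong\nabla_c$ for some character $c$ of the image of $R/I$ in $\operatorname{End}M_\phi$.

*Proof.* We use two results of Beilinson and Drinfeld; see also [Z, §2.2]. Both concern the loop group at the point $x$ where the Hecke modification takes place.

* **(BD1)** [BD, §§5.4–5.5]. For $U\in\operatorname{Rep}\check G$ there is a canonical isomorphism $\mathrm{IC}_U\star\mathrm{Vac}\cong\mathcal U\otimes_{\mathfrak z}\mathrm{Vac}$. Here $\mathcal U$ is the projective $\mathfrak z$-module associated with $U$ and the universal oper. The isomorphism is compatible with $\mathfrak z$, with tensor products, and with the vector fields on the disc.
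* **(BD2)** [BD, §7.14]. On a space with an action of the centrally extended loop group at $x$, derived localization of Harish-Chandra modules commutes with convolution at $x$.

We take $x$ in the cover $\operatorname{Spec}\mathbb C[z^{\pm1}]$. Our group is constant near such a point, so both results apply. The isomorphisms in (BD1) are $\sigma$-equivariant by transport of structure: the Satake equivalence and the Feigin–Frenkel isomorphism are equivariant ([HNY, App. B] and §3.1), and opers have no nontrivial automorphisms.

Consider the stack of bundles with level $P_\infty(2)$ at $\infty$ and a trivialization on the disc at $0$. It is the quotient of the loop group at $0$ by the polynomial loops in $P_\infty(2)$. These lie in the negative unipotent subgroup, so they lift to the Kac–Moody group. This gives a $\mathbb G_m$-torsor of level one on the stack. After we add a trivialization at $x$, the Kac–Moody group at $x$ also acts. Its level is the same, by the residue theorem.

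The level $-h^\vee$ is an integer, and $M$ integrates to the central extension of $P_0$. So the derived localization $\Delta$ of $M\otimes\mathrm{Vac}$ is a complex of untwisted D-modules on $\mathrm{Bun}$. It is independent of $x$. Put
$$\mathcal B=\Delta\otimes^{\mathbf L}_{U(V_P)}\mathbb C_\phi .$$

This complex is $(V_P,e^\phi)$-equivariant. Since $M$ is free over $U((L\mathfrak g)_{<0})$, the restriction of $\Delta$ to the open substack $V_P$ is $\mathcal D_{V_P}\otimes V$. Yun's vanishing outside $V_P$ is a statement about stabilizers and does not need holonomicity (compare [Z, §5]). It gives
$$\mathcal B\cong\mathcal A_\phi\otimes M_\phi .$$

The algebra $\mathfrak z$ at $x$ acts on $\mathcal B$, and hence on $M_\phi$. We claim that $S_i$ acts by
$$\sum_kS_{i,k}\,t^{k/m-d_i},\qquad t=t(x). \tag{5.2}$$

The fibre of $\mathcal B$ at the trivial bundle is the space of coinvariants of $M\otimes\mathrm{Vac}$, identified with $M_\phi$. As a function of $x$, the class of $v\otimes b$ has Laurent expansion at $0$ equal to the class of $Y_M(b,t)v$ (compare [FS]). This is clear when $b$ is the vacuum.

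For the inductive step, use the coinvariance relation for the section $J\tau^a(\tau-t)^{-j-1}$, with $J$ a $\sigma$-eigenvector and $a\ll0$. It agrees with the twisted Borcherds identity, except for one term of the latter. That term has a mode of degree at most $-2$ on the left, so it vanishes in $M_\phi$. Thus both sides satisfy the same recursion in $b$, which proves (5.2).

Now apply (BD1) and (BD2), let $x$ vary, and cancel $\mathcal A_\phi$. We obtain horizontal, $\sigma$-equivariant, $\mathfrak z$-linear isomorphisms
$$g_U:\ \mathcal E_{\phi,U}\otimes M_\phi\ \cong\ \mathcal U\otimes_{\mathfrak z}M_\phi .$$
They are natural in $U$ and compatible with tensor products. After trivializing the two $\check G$-bundles, their matrix coefficients therefore define an algebra homomorphism
$$\mathbb C[\check G]\to\operatorname{End}(M_\phi)[z^{\pm1}]$$
whose image commutes with the $S_{i,k}$.

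Let $C\subset\operatorname{End}M_\phi$ be generated by the $S_{i,k}$ and the values of this homomorphism at $z=1$. This algebra is commutative. Horizontality is a linear differential equation with coefficients in $C$, so the values at every $z$ lie in $C$.

We thus have $g\in\check G(C[z^{\pm1}])^\sigma$ carrying $\mathcal E_\phi$ to the oper with coefficients (5.2). Applying any character of $C$ finishes the proof. $\blacksquare$

## 6. Proof of Theorem A

**(1)** By Proposition 6, $\mathcal E_\phi$ is given by (4.1). Use the grading defined by $\lambda=-\rho^\vee$. Then $f$ has degree $1$, and $t^{k/m}p_i$ has degree $k-d_i+1$. By (5.1), all terms of (4.1) have degree at most $1$, and the term of degree $1$ is
$$f+\sum_iP_i(\phi(1))\,t^{d_i/m}p_i .$$
This has the invariants of $\phi$, so it is stable. Proposition 5 and Theorem B now give $\mathcal E_\phi\cong\nabla^X$ with $X$ minimal and matching $\phi$.

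At $\infty$, the adjoint connection has $|\Phi|$ slopes equal to $1/m$, and its other slopes are $0$. So its irregularity is $n$.

It has no nonzero formal horizontal section at $\infty$. Indeed, let $y_k\neq0$ be the top term of such a section. Then $y_k\in\mathfrak h$ and $Dy_k\in\mathfrak m$. But $mDy_k=ky_k-[\lambda,y_k]$, and $[\lambda,y_k]\in\mathfrak h^\perp=\mathfrak m$. So $k=0$, contradicting $\mathfrak h_0=0$.

Hence $H^0=0$, and $H^2=0$ by duality. The Euler characteristic of the middle extension is $\delta(X(0))-n=0$. So $H^1=0$ as well.

**(2)** If $s_0>0$, then $(L\check{\mathfrak g})_0$ consists of constant loops. By (S2), all vectors matching $\phi$ are conjugate by constant gauge transformations. So they all give $\mathcal E_\phi$. By Theorem B, any connection with the same formal types is one of these $\nabla^X$.

**(3)** Use the notation of §2 with the standard $\lambda$, so that $L_{\ge1}\subset\mathfrak q$. Let $\check{\mathfrak g}^\sigma(k)$ denote the $\lambda$-weight spaces. Lemma 1 gives $\mathfrak m_1+\mathfrak q_1^+=L_1$. So $X\mapsto X(0)$ is a submersion from the orbit of matching vectors to $\check{\mathfrak g}^\sigma(1)$. By Vinberg's theorem, the latter space has an open orbit under the centralizer of $\lambda$. A general matching $X$ therefore satisfies
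$$[X(0),\check{\mathfrak g}^\sigma(0)]=\check{\mathfrak g}^\sigma(1).$$

Suppose such an $X$ is minimal. Given $v\in L_0$, choose $v'\in\check{\mathfrak g}^\sigma(0)$ with $[X,v-v']\in\mathfrak q^+$. By Lemma 1(b) and the injectivity of $\operatorname{ad}X$ on $L_0$, we get $v\in\mathfrak q$. So $L_0\subset\mathfrak q$.

This is false when $s_0=0$, since $L_0$ then contains the root vector for $-\alpha_0$. Hence a general $X$ is not minimal, and $\nabla^X$ differs from $\mathcal E_\phi$ at $0$.

**(4)** Minimality is necessary by (1). For the converse, let $w$ be a regular elliptic element of order $m$, of minimal length $n$ in its class. We use the following known results for $\sigma=1$.

* The monodromy of a connection on $\mathbb G_m$ that is regular at $0$ and isoclinic of slope $1/m$ at $\infty$ is conjugate into $\check Bw\check B$ [HJ, §4].
* There is a unipotent class $\mathcal C_w$ contained in the closure of every unipotent class that meets $\check Bw\check B$. Its centralizer has dimension $\ell(w)=n$ [Lu, Thms. 0.4 and 0.7].
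* Such a connection with monodromy in $\mathcal C_w$ is determined by its formal types [HJ, Thm. 1.2.1].
* Since $w$ is elliptic, the formal type at $\infty$ is determined by the invariants of the leading term [JY, §2].

If $X$ is minimal, the first two results show that $\nabla^X$ has monodromy in $\mathcal C_w$. The last two then show that all minimal $X$ matching $\phi$ give isomorphic connections. By (1), this connection is $\mathcal E_\phi$. $\blacksquare$
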